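\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\hm}{\underline h_\mu}
\newcommand{\hf}{\widehat h_f}
\newcommand{\HH}{\mathsf H}
\newcommand{\Cm}{\mathscr C^\mu}
\newcommand{\zp}{\zeta_{\mu,p}}

\begin{document}

\title[A strong form of the Frisch--Parisi conjecture]{A strong form of the Frisch--Parisi conjecture, and Besov spaces in general multifractal environments}
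\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every admissible concave spectrum $\si$, we construct a Banach space in which all the functions of a dense open set have singularity spectrum $\si$ and obey the multifractal formalism without restriction. Their wavelet leaders scaling function exists as a limit and equals $\si^*$ on the whole real line, for all sufficiently regular compactly supported wavelets, and their increments have the predicted moments of every positive order. The solution of Barral and Seuret gives only a weak formalism in the decreasing part of $\si$. We also show that their formula for the typical spectrum in heterogeneous Besov spaces holds for every almost doubling environment obeying the multifractal formalism, except at one endpoint where it can fail. This holds both for Baire category and for prevalence.
\end{abstract}

\maketitle

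\section{Introduction}

Let $f:\R^d\to\R$ be locally bounded. Its pointwise H\"older exponent $h_f(x)$ is the supremum of the numbers $H\ge0$ such that $|f(y)-P(y)|=O(|y-x|^H)$ near $x$ for some polynomial $P$. Its singularity spectrum is
$$\si_f(H)=\dim E_f(H),\qquad E_f(H)=\{x:h_f(x)=H\},$$
where $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$. In their work on turbulence, Frisch and Parisi \cite{FP} predicted that a scaling law
\begin{equation}\label{FPlaw}
|h|^{-d}\int_Q|f(x+h)-f(x)|^t\,dx\approx|h|^{\zeta(t)}\qquad(h\to0)
\end{equation}
should go together with the identity $\si_f=\zeta^*$, where $\zeta^*(H)=\inf_t(tH-\zeta(t))$. Such an identity is called a multifractal formalism. The decreasing part of $\si_f$ corresponds to $t<0$. There the integral in \eqref{FPlaw} may diverge, and increments are replaced by Jaffard's wavelet leaders \cite{J04}.

Let $\mathscr S_d$ be the set of concave maps $\si:\R\to[0,d]\cup\{-\infty\}$ with maximum $d$ whose domain is a compact interval $[H_{\min},H_{\max}]\subset(0,\infty)$, on which they are continuous. The Frisch--Parisi conjecture, an inverse problem raised by Jaffard \cite{J00}, asks whether each $\si\in\mathscr S_d$ is the spectrum of the typical elements of some Baire function space, these elements obeying a multifractal formalism. Jaffard obtained a class of increasing spectra. Barral and Seuret \cite{BS,BS1,BS2} obtained all of $\mathscr S_d$, using Fr\'echet spaces $\widetilde B^{\mu,p}_q$ in which oscillations are compared with a multifractal capacity $\mu$, called the environment. We quote their results from \cite{BS}.

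Their solution has two limitations. The first is that, in the decreasing part, the formalism holds only in a weak sense. The scaling function must be computed along a subsequence of scales that depends on $f$, and only countably many wavelets are handled at once. They show that the actual scaling function is typically $-\infty$ on $(-\infty,0)$ when $q<\infty$. Our first result removes this limitation.

\begin{theorem}\label{strong}
Let $\si\in\mathscr S_d$ and let $n>H_{\max}$ be an integer. There are a Banach space of H\"older continuous functions on $\R^d$ and a dense open subset $\mathcal U$ of this space such that, for every $f\in\mathcal U$ and every dyadic cube $Q$:
\begin{enumerate}
\item $\dim(E_f(H)\cap Q)=\si(H)$ for all $H$;
\item for every compactly supported wavelet basis $\Psi\in\mathcal F_r$ with $r>H_{\max}$, the wavelet leaders of $f$ satisfy
$$\lim_{j\to\infty}-\frac1j\log_2\sum_{\la\in\D_j,\ \la\subset Q}(L^f_\la)^t=\si^*(t)\qquad\text{for all }t\in\R;$$
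\item the differences of order $n$ of $f$ satisfy
$$\lim_{h\to0}\frac1{\log|h|}\log\Big(|h|^{-d}\int_Q|\Delta_h^nf(x)|^t\,dx\Big)=\si^*(t)\qquad\text{for all }t>0.$$
\end{enumerate}
\end{theorem}

The notation is fixed in Section \ref{notation}. When $H_{\max}<1$ one can take $n=1$, and (3) is then exactly \eqref{FPlaw}, with no averaging over $h$. We also show that if $\si(H_{\max})<d$, then no space in which smooth functions are dense can have properties (1) and (2).

The second limitation concerns the environments. The typical spectrum in $\widetilde B^{\mu,p}_q$ is computed in \cite{BS} for a family $\mathscr E_d$ built for the purpose, and for certain powers of Gibbs measures. The proof uses their fine structure near dyadic points. Rible \cite{Ri} treats almost doubling capacities obeying the \emph{strong} multifractal formalism, for prevalence and $p=\infty$, and raises the question of $p<\infty$; see also \cite{RS}. We prove the formula of \cite{BS} for all $p$ and $q$, for both notions of genericity, assuming only property (P) of \cite{BS} and the ordinary multifractal formalism for $\mu$ (Theorem \ref{main}). The latter assumption is necessary. When $p<\infty$ the right endpoint of the spectrum needs a further condition, and an example shows that it cannot be dropped.

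\section{Statements of the main results}

\subsection{Notation and definitions}\label{notation}

For $j\ge0$, let $\D_j$ be the set of closed dyadic cubes $\la_{j,k}=2^{-j}(k+[0,1]^d)$, $k\in\Z^d$, and let $\D_j^0$ consist of those contained in $[0,1]^d$. For $\la=\la_{j,k}$, put $x_\la=2^{-j}k$, and let $3\la$ be the union of $\la$ and its neighbors. The cube of $\D_j$ whose half-open version contains $x$ is $\la_j(x)$. We write $\Delta_hf=f(\cdot+h)-f$, and $A\asymp B$ when $A/B$ lies between two positive constants.

As in \cite{BS}, $\mathcal F_r$ is the set of orthonormal wavelet bases $\Psi$ whose scaling function and wavelets $\psi^{(i)}$, $1\le i<2^d$, are compactly supported and of class $C^r$, the $\psi^{(i)}$ being orthogonal to the polynomials of degree at most $r$. Let $\Lambda_j$ be the set of indices $\la=(i,j,k)$, and put
$$\psi_\la=\psi^{(i)}(2^j\cdot-k),\qquad c_\la=2^{jd}\int f\psi_\la .$$
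An index also stands for the cube $\la_{j,k}$. When $\la$ is a cube, $\psi_\la$ is the wavelet with $i=1$. The wavelet leaders and the scaling function of $f$ are
$$L^f_\la=\sup_{\la'\subset3\la}|c_{\la'}|,\qquad
\zeta_f(t)=\inf_{Q\in\D_0}\liminf_{j\to\infty}-\frac1j\log_2\sum_{\la\in\D_j,\ \la\subset Q}(L_\la^f)^t .$$
Here $\la'$ has generation at least that of $\la$, $0^0=1$, and $0^t=\infty$ for $t<0$. Put $\hf(x)=\liminf_j-\frac1j\log_2L^f_{\la_j(x)}$. By \cite{J04}, if $f$ is uniformly H\"older and $\Psi\in\mathcal F_r$, then
\begin{equation}\label{jaffard}
\hf(x)<r\ \Longrightarrow\ h_f(x)=\hf(x).
\end{equation}

In a Fr\'echet space, a property is \emph{typical} if it holds on a dense $G_\delta$ set. It is \emph{prevalent} if it holds on a Borel set $A$ for which there is a random element $G$, with compactly supported law, such that for each $f$ one has $f+G\in A$ almost surely. Prevalence is stable under countable intersections \cite{HSY}. We call a property \emph{generic} if it is both typical and prevalent.

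\begin{definition}
An \emph{environment} is a $\Z^d$-invariant map $\mu:\bigcup_{j\ge0}\D_j\to(0,\infty)$ for which there are $0<s_1\le s_2$ and $0\le\phi(j)=o(j)$ such that
\begin{equation}\label{P}\tag{P}
2^{-\phi(j)}2^{-(j'-j)s_2}\le\frac{\mu(\la')}{\mu(\la)}\le2^{\phi(j)}2^{-(j'-j)s_1}
\end{equation}
whenever $j'\ge j$, $\la\in\D_j$, $\la'\in\D_{j'}$ and $\la'\subset3\la$. It is \emph{doubling} if $\phi$ is bounded.
\end{definition}

Every $\Z^d$-invariant capacity with property (P) of \cite{BS} defines an environment. Set
$$\hm(x)=\liminf_{j}-\frac1j\log_2\mu(\la_j(x)),\qquad \underline E_\mu(\alpha)=\{x\in[0,1]^d:\hm(x)=\alpha\},$$
$$\si_\mu(\alpha)=\dim\underline E_\mu(\alpha),\qquad Z_j(t)=\sum_{\la\in\D_j^0}\mu(\la)^t,\qquad\tau_\mu(t)=\liminf_j-\frac1j\log_2Z_j(t).$$
The function $\tau_\mu$ is finite and concave, and $\si_\mu\le\tau_\mu^*$ \cite{BMP}. We say that $\mu$ obeys the \emph{multifractal formalism} (MF) if $\si_\mu=\tau_\mu^*$. In this case $\si_\mu\in\mathscr S_d$, its domain $[\alpha_{\min},\alpha_{\max}]$ lies in $[s_1,s_2]$, and $\alpha_{\min}=\tau_\mu'(+\infty)$. Unlike the strong formalism, the MF does not require the lower limit defining $\hm$ to be a limit anywhere.

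\subsection{Doubling environments with prescribed multifractal behavior}

The environments constructed in \cite{BS} are almost doubling. Theorem \ref{strong} requires doubling ones.

\begin{theorem}\label{prescr}
Let $\si\in\mathscr S_d$. There is a doubling environment $\mu$, with $s_1=H_{\min}$ and $s_2=H_{\max}$, such that for every dyadic cube $Q$ and all $\alpha,t\in\R$,
$$\dim\{x\in Q:\hm(x)=\alpha\}=\si(\alpha),\qquad\lim_{j\to\infty}-\frac1j\log_2\sum_{\la\in\D_j,\ \la\subset Q}\mu(\la)^t=\si^*(t).$$
\end{theorem}

\subsection{Uniformly irregular functions in a doubling environment}

Let $\mu$ be doubling and let $n>s_2$ be an integer. Write $\mu(x,\ell)=\mu(\la_j(x))$ when $2^{-j-1}<\ell\le2^{-j}$. Let $\Cm$ be the Banach space of continuous functions such that
$$\|f\|=\|f\|_\infty+\sup_{x\in\R^d,\ 0<|h|\le1}\frac{|\Delta_h^nf(x)|}{\mu(x,|h|)}<\infty .$$
This is the space $B^{\mu,\infty}_\infty$ of \cite{BS}.

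\begin{definition}
A function $f\in\Cm$ is \emph{$\mu$-irregular} if there are $c>0$ and $K\ge1$ such that
\begin{equation}\label{irr}
\max_{|y-x|\le K|h|}|\Delta_h^nf(y)|\ge c\,\mu(x,|h|)\qquad\text{for all }x\in\R^d,\ 0<|h|\le1/K .
\end{equation}
\end{definition}

This is a heterogeneous version of the uniform irregularity studied by Clausel and Nicolay \cite{CN}. It is stronger in that the lower bound is required for each step $h$.

\begin{theorem}\label{irregular}
The $\mu$-irregular functions form a dense open subset of $\Cm$. If $f$ is $\mu$-irregular, then:
\begin{enumerate}
\item $h_f(x)=\hm(x)$ for all $x\in\R^d$;
\item for each $r>s_2$ and $\Psi\in\mathcal F_r$, one has $L^f_\la\asymp\mu(\la)$ uniformly in $\la$;
\item for each $t>0$ and each dyadic cube $Q$, uniformly for large $j$ and $2^{-j-1}<|h|\le2^{-j}$,
$$|h|^{-d}\int_Q|\Delta_h^nf|^t\asymp\sum_{\la\in\D_j,\ \la\subset Q}\mu(\la)^t .$$
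\end{enumerate}
\end{theorem}

\subsection{Generic singularity spectrum in Besov spaces}

Let $\mu$ be any environment and $p,q\in[1,\infty]$. Fix $\Psi\in\mathcal F_r$ with $r>s_2+d/p$. The Banach space $B^{\mu,p}_q$ is defined by the norm
$$\|f\|_{L^p(\R^d)}+\Big\|\Big(\big\|(c_\la/\mu(\la))_{\la\in\Lambda_j}\big\|_{\ell^p}\Big)_{j\ge0}\Big\|_{\ell^q}.$$
The Fr\'echet space $\widetilde B^{\mu,p}_q$ is the intersection, over small $\ep>0$, of the spaces obtained on replacing $\mu(\la)$ by $2^{j\ep}\mu(\la)$. By the wavelet characterization in \cite{BS}, $\widetilde B^{\mu,p}_q$ is the space defined there through moduli of smoothness when $\mu$ is a capacity, and so is $B^{\mu,p}_q$ when this capacity is doubling. From now on, $X$ denotes either $B^{\mu,p}_q$ or $\widetilde B^{\mu,p}_q$.

Following \cite{BS}, put $t_p=pt/(p-t)$ and
$$\zp(t)=\begin{cases}(1-t/p)\,\tau_\mu(t_p)&\text{if }t<p,\\ \tau_\mu'(+\infty)\,t&\text{if }t\ge p,\end{cases}$$
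with $t_\infty=t$, so that $\zeta_{\mu,\infty}=\tau_\mu$. When $\mu$ obeys the MF, let $H^+$ be the maximum of $\alpha+\si_\mu(\alpha)/p$ on $[\alpha_{\min},\alpha_{\max}]$, and let $\alpha_p$ be the smallest point at which it is reached. The domain of $\zp^*$ is then $[\alpha_{\min},H^+]$ (Lemma \ref{legendre}).

\begin{theorem}\label{main}
Let $\mu$ be an environment obeying the MF, and let $p,q\in[1,\infty]$.
\begin{enumerate}
\item If $p=\infty$, generic functions $f\in X$ satisfy $\si_f=\zp^*$.
\item If $p<\infty$, generic functions $f\in X$ satisfy $\si_f(H)=\zp^*(H)$ for all $H\ne H^+$. Equality also holds at $H^+$ provided that
\begin{equation}\label{E}\tag{E}
\begin{gathered}\underline E_\mu(\alpha_p)\text{ carries a probability measure}\\ \text{that vanishes on all sets of dimension less than }\si_\mu(\alpha_p).\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{E} holds for $\mu\in\mathscr E_d$, by the auxiliary measures of \cite{BS}, so the theorem contains the computation of the typical spectrum made there. It holds for all powers of Gibbs measures, by the usual equilibrium states \cite{Pe}, and for the environments built in Theorem \ref{prescr}. Without \eqref{E}, the set $E_f(H^+)$ can be generically empty although $\zp^*(H^+)=d$ (Section \ref{example}).

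\subsection{The multifractal formalism in Besov spaces}

\begin{theorem}\label{validity}
Let $\mu$ be any environment and $p,q\in[1,\infty]$.
\begin{enumerate}
\item Every $f\in X$ satisfies $\zeta_f\ge\zp$ on $[0,\infty)$, with equality for generic $f$.
\item If $X=B^{\mu,\infty}_\infty$, then $h_f=\hm$ and $\zeta_f=\tau_\mu$ for all $f$ in a dense open set.
\item In all other cases, typical $f\in X$ satisfy $\zeta_f=-\infty$ on $(-\infty,0)$.
\item If $\mu$ obeys the MF, prevalent $f\in X$ satisfy $\zeta_f=\zp$ on $\R$.
\end{enumerate}
\end{theorem}

By (2), the conclusion of Theorem \ref{main} for $X=B^{\mu,\infty}_\infty$ is equivalent to the MF, so this hypothesis cannot be weakened. We do not determine the typical spectrum in the other spaces when the MF fails. By (3), $B^{\mu,\infty}_\infty$ is the only space of the family that can serve in Theorem \ref{strong}. There is also a general obstruction.

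\begin{proposition}\label{smooth}
Let $Y$ be a Baire topological vector space, continuously embedded in $C(\R^d)$, in which $C^\infty$ functions are dense. Let $\Psi\in\mathcal F_r$. For typical $f\in Y$, the function $\zeta_f^*$ is non-decreasing on $[0,r]$.
\end{proposition}

\subsection{Proof of Theorem \ref{strong}}
Let $\mu$ be given by Theorem \ref{prescr}, and let $\mathcal U$ be the set of $\mu$-irregular functions in $\Cm$. Since $s_2=H_{\max}$, the three assertions of Theorem \ref{irregular} give those of Theorem \ref{strong}.\qed

\subsection{Organization of the paper}
Theorems \ref{prescr} and \ref{irregular} are proved in Sections \ref{sec-env} and \ref{sec-irr}. Section \ref{sec-upper} contains the estimates of scaling functions and the upper bound in Theorem \ref{main}. The lower bound is proved in Section \ref{sec-lower}. Section \ref{sec-form} completes the proof of Theorem \ref{validity} and proves Proposition \ref{smooth}.

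\section{Doubling environments with prescribed multifractal behavior}\label{sec-env}

\begin{lemma}\label{W}
Let $W_j:\R^d\to\R$, $j\ge0$, be $\Z^d$-periodic functions with $0<s_1\le W_{j+1}-W_j\le s_2$ and $\operatorname{Lip}(W_j)\le C2^j$. Then $\mu(\la)=2^{-W_j(x_\la)}$, $\la\in\D_j$, defines a doubling environment with exponents $s_1,s_2$, and $\mu(\la)\asymp2^{-W_j(x)}$ for $x\in3\la$.
\end{lemma}

\begin{proof}
The oscillation of $W_j$ on $3\la$ is bounded. So for $\la'\in\D_{j'}$ as in \eqref{P}, we have $\log_2(\mu(\la)/\mu(\la'))=(W_{j'}-W_j)(x_{\la'})+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{prescr}}
As in \cite{Ba,BS}, we concatenate longer and longer blocks of digits. To make the result doubling, we smooth the weight attached to each block and let it act only during the next block.

\smallskip\noindent\textbf{Step 1: construction.}
Fix $\alpha_*$ with $\si(\alpha_*)=d$. For $0\le i\le k$, put
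$$\alpha_{k,i}=H_{\min}+\frac ik(H_{\max}-H_{\min}),\qquad m_{k,i}=\big\lceil k^{-2}2^{k\si(\alpha_{k,i})/d}\big\rceil .$$
There is $k_0$ such that $\sum_i(m_{k,i}+2)\le(k+1)(k^{-2}2^k+3)\le2^k$ for $k\ge k_0$. For these $k$, place in $[0,1]^d$ non-overlapping cubes $Q_{k,i}$, each made of $(m_{k,i}+2)^d$ cubes of $\D_k$. Let $v_k$ be the periodic step function equal to $\alpha_{k,i}$ on $Q_{k,i}$ and to $\alpha_*$ on the rest of $[0,1]^d$. For $1\le k<k_0$, let $v_k\equiv\alpha_*$.

Let $u_k(x)$ be the mean of $v_k$ over $x+[-2^{-k},2^{-k}]^d$. Then $\operatorname{Lip}(u_k)\le C2^k$. On $\la\in\D_k$, the function $u_k$ lies between the extreme values of $v_k$ on $3\la$. In particular, $u_k=\alpha_{k,i}$ on the $m_{k,i}^d$ cubes $\la\in\D_k$ with $3\la\subset Q_{k,i}$, which we call the inner cubes of $Q_{k,i}$.

Put $S_k=k(k-1)/2$ and $e_0=\alpha_*$. For $k\ge1$ and $S_{k+1}\le l<S_{k+2}$, put $e_l(x)=u_k(2^{S_k}x)$. Then $H_{\min}\le e_l\le H_{\max}$ and $\operatorname{Lip}(e_l)\le C2^{S_k+k}\le C2^l$. Lemma \ref{W} applies to $W_j=\sum_{l<j}e_l$ and defines $\mu$. Moreover,
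\begin{equation}\label{Wj}
W_j(x)=\sum_{k=1}^Kk\,u_k(2^{S_k}x)+O(K)\qquad\text{for }S_{K+1}\le j<S_{K+2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: upper bounds.}
Fix $t\in\R$. Since $(m_{k,i}+2)^d\le4^d2^{k\si(\alpha_{k,i})}$ and $\si(\alpha)-t\alpha\le-\si^*(t)$,
$$\sum_{\la\in\D_k^0}\sup_\la2^{-tku_k}\le3^d\sum_{\la\in\D_k^0}2^{-tkv_k(\la)}\le12^d(k+2)2^{-k\si^*(t)}.$$
The cubes $\la\in\D^0_{S_{K+1}}$ correspond bijectively to the words $(\la^1,\dots,\la^K)\in\prod_{k\le K}\D_k^0$, through the relations $2^{S_k}\la\subset\la^k+\Z^d$. Hence \eqref{Wj} gives
$$Z_j(t)\le2^{O(K)}\prod_{k\le K}12^d(k+2)2^{-k\si^*(t)}=2^{-j\si^*(t)+o(j)}.$$
Thus $\tau_\mu\ge\si^*$, and $\si_\mu\le\tau_\mu^*\le\si$.

\smallskip\noindent\textbf{Step 3: lower bounds.}
We may assume $Q\subset[0,1]^d$. Let $\alpha\in[H_{\min},H_{\max}]$, and choose $i_k$ with $\alpha_{k,i_k}\to\alpha$. Fix the first letters $\la^k$, at least $k_0$ of them, so that the corresponding cube lies in $Q$. Choose the following letters independently, $\la^k$ being uniform among the inner cubes of $Q_{k,i_k}$. This defines a probability measure on a compact subset of $Q$.

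By continuity of $\si$, we have $m_{k,i_k}^d=2^{k(\si(\alpha)+o(1))}$. So each cube of $\D_j$ is selected with probability at most $2^{-j(\si(\alpha)-o(1))}$. The cubes that can be selected satisfy $\mu(\la)=2^{-j(\alpha+o(1))}$ uniformly. The mass distribution principle gives $\dim\{x\in Q:\hm(x)=\alpha\}\ge\si(\alpha)$. Counting the same cubes gives
$$\sum_{\la\in\D_j,\ \la\subset Q}\mu(\la)^t\ge2^{j(\si(\alpha)-t\alpha-o(1))}.$$
Optimizing in $\alpha$ completes the proof.\qed

\subsection{Prescribing the exponent at every point}
The next statement is an analogue for environments of the prescription of H\"older functions in \cite{DLM,J95}.

\begin{proposition}\label{pointwise}
Let $0<a\le b$, and let $h=\liminf h_m$, where the $h_m:\R^d\to[a,b]$ are continuous and $\Z^d$-periodic. There is a doubling environment with $\hm=h$ and $2^{-jb}\le\mu\le2^{-ja}$ on $\D_j$. Wherever $h_m$ converges, the lower limit defining $\hm$ is a limit.
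\end{proposition}

\begin{proof}
We may assume that the $h_m$ are Lipschitz and that $h_0$ is constant. Let $(g_j)$ travel along the polygonal path $h_0,h_1,\dots$, visiting each vertex, so slowly that $\operatorname{Lip}(g_j)\le j$ and $(j+1)\|g_{j+1}-g_j\|_\infty\le a/2$. This is possible because one may wait at a vertex and $\sum1/j=\infty$. Then $\liminf g_j=h$, and Lemma \ref{W} applies to $W_j=jg_j$.
\end{proof}

With Theorem \ref{irregular}, this shows that each such $h$ is the exponent function of all the elements of a dense open subset of a Banach space, whether or not its spectrum is concave.

\section{Uniformly irregular functions. Proof of Theorem \ref{irregular}}\label{sec-irr}

In this section $\mu$ is doubling. Thus $\mu(y,\ell')\asymp\mu(x,\ell)$ whenever $\ell'\asymp\ell$ and $|x-y|=O(\ell)$. In particular, \eqref{irr} survives small perturbations in $\Cm$, with $c/2$ in place of $c$. So the set of $\mu$-irregular functions is open.

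\subsection{Decomposition into scales}
Put $r_0=\lfloor s_2\rfloor+1$ and $\kappa=\min(s_1,r_0-s_2)>0$.

\begin{lemma}\label{block}
Let $G\in C^{r_0}$ have compact support, and let $F_i=\sum_ka_kG(2^i\cdot-k)$ with $|a_k|\le\mu(\la_{i,k})$. For $|\beta|\le r_0$, $n\ge r_0$ and $2^{-j-1}<|h|\le2^{-j}\le1$,
\begin{equation}\label{blockest}
|\partial^\beta F_i(x)|\le C2^{i|\beta|}\mu(x,2^{-i}),\qquad|\Delta_h^nF_i(x)|\le C2^{-\kappa|i-j|}\mu(x,|h|),
\end{equation}
where $C$ depends only on $G$, $\mu$ and $n$.
\end{lemma}

\begin{proof}
The first bound holds because the supports have bounded overlap. If $i\le j$, it gives $|\Delta_h^nF_i(x)|\le C2^{(i-j)r_0}\mu(x,2^{-i})$, and $\mu(x,2^{-i})\le C2^{(j-i)s_2}\mu(x,|h|)$. If $i>j$, it gives $|F_i(x+lh)|\le C2^{-(i-j)s_1}\mu(x,|h|)$ for $0\le l\le n$.
\end{proof}

Whitney's inequality (see \cite[Section 3.3]{Co}) states that the uniform distance, on a cube, from $f$ to the polynomials of degree less than $n$ is at most $C\sup|\Delta_h^nf(x)|$, where $x$ and $x+nh$ range over the cube. So if $f\in\Cm$ and $\Psi\in\mathcal F_n$, then
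\begin{equation}\label{coef}
|c_\la|\le C\|f\|\,\mu(\la).
\end{equation}
Write $f=\sum_{i\ge0}f_i$, where $f_i=\sum_{\la\in\Lambda_i}c_\la\psi_\la$ and the scaling function terms are added to $f_0$. The $f_i$ satisfy \eqref{blockest} with constant $C\|f\|$. Summing over $i$ with differences of order $r_0$ shows that the orders $n$ and $r_0$ give equivalent norms. Therefore \eqref{coef}, and the bounds \eqref{blockest} for the $f_i$, hold for every $\Psi\in\mathcal F_r$ with $r>s_2$.

\subsection{Density of the $\mu$-irregular functions}
Choose disjoint closed balls $B_\gamma\subset(0,1)^d$, indexed by the multi-indices $\gamma$ of length $n$. Choose smooth functions $\varphi_\gamma$ of integral $1$ supported in $B_\gamma$, and $G\in C_c^\infty((0,1)^d)$ equal to $z^\gamma/\gamma!$ on $B_\gamma$. For $f\in\Cm$ and $\la\in\D_j$, put
$$f^\la(z)=\frac{f(x_\la+2^{-j}z)}{\mu(\la)},\qquad A_\la(f)=\Big((-1)^n\int f^\la\,\partial^\beta\varphi_\gamma\Big)_{|\gamma|=|\beta|=n}.$$
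By Whitney's inequality, $|f^\la-P|\le C\|f\|$ on $[0,1]^d$ for some polynomial $P$ of degree less than $n$. Hence the square matrix $A_\la(f)$ has norm at most $C_1\|f\|$. Let $\mathfrak s(A)$ denote the smallest singular value of $A$.

\begin{lemma}\label{matrix}
Let $M\ge1$ be an integer and $\eta>0$. If $\mathfrak s(A_\la(f))\ge\eta$ for all cubes $\la$ whose generation is a multiple of $M$, then $f$ is $\mu$-irregular.
\end{lemma}

\begin{proof}
For small $v\in\R^d$, Taylor's formula for $\varphi_\gamma$ gives, uniformly in $\la$,
$$\int(\Delta_v^nf^\la)\,\varphi_\gamma=\int(f^\la-P)\,\Delta_{-v}^n\varphi_\gamma=\sum_{|\beta|=n}A_\la(f)_{\gamma\beta}\frac{n!}{\beta!}v^\beta+O(|v|^{n+1}).$$
So there are $c,v_0>0$ such that $\max_{[0,1]^d}|\Delta_v^nf^\la|\ge c|v|^n$ for $|v|\le v_0$ and all the cubes in the statement. Given $x$ and $0<|h|\le v_0$, choose a multiple $j$ of $M$ with $2^{-M}v_0<2^j|h|\le v_0$. Taking $\la=\la_j(x)$ and $v=2^jh$ gives \eqref{irr}.
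\end{proof}

Let $f\in\Cm$ and $0<\delta\le1$. We look for a perturbation
$$g=\sum_{j\in M\N}\ \sum_{\la\in\D_j}t_\la\,\mu(\la)\,G(2^j(\cdot-x_\la)),\qquad t_\la\in[0,\delta].$$
By Lemma \ref{block}, $g$ and its partial sums have norm at most $C_0\delta$, with $C_0$ independent of $M$. Put
$$2\eta=\min_{\|A\|\le C_1(\|f\|+C_0)}\ \max_{0\le t\le\delta}\mathfrak s(A+tI).$$
This number does not depend on $M$. It is positive by compactness, since $A+tI$ is singular for only finitely many $t$.

The term of $g$ indexed by $\la$ adds $t_\la I$ to $A_\la$, and the other terms of the same generation do not change $A_\la$. So we can choose the $t_\la$, generation after generation, in such a way that $\mathfrak s(A_\la(f+g_{\le j}))\ge2\eta$ for $\la\in\D_j$, $j\in M\N$. Here $g_{\le j}$ is the partial sum up to generation $j$. On $\la$ we have $|g-g_{\le j}|\le C2^{-Ms_1}\mu(\la)$. So for $M$ large, the later generations change $A_\la$ by at most $\eta$. By Lemma \ref{matrix}, $f+g$ is $\mu$-irregular. This proves density.

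\subsection{Properties of the $\mu$-irregular functions}
Let $f$ satisfy \eqref{irr}, and let $\Psi\in\mathcal F_r$ with $r>s_2$. Take $x,h$ as in \eqref{irr}, with $2^{-j-1}<|h|\le2^{-j}$, and let $y$ realize the maximum. By \eqref{blockest}, there is an integer $N$, independent of $x$ and $h$, such that $F=\sum_{|i-j|\le N}f_i$ satisfies
\begin{equation}\label{local}
|\Delta_h^n(f-F)|\le\frac c4\mu(x,|h|)\ \text{ on }B(x,2K|h|),\qquad\text{hence}\quad|\Delta_h^nF(y)|\ge\frac{3c}4\mu(x,|h|).
\end{equation}

\emph{Proof of (2) and (1).} The bound $L_\la^f\le C\mu(\la)$ follows from \eqref{coef} and \eqref{P}. If $j>N$, then $\Delta_h^nF(y)$ involves only a bounded number of wavelets. So one of them has a coefficient $|c_{\la'}|\ge c'\mu(x,|h|)$, and $\la'\subset B(x,C'|h|)$, with $c',C'$ independent of $x$ and $h$. Given $\la\in\D_{j_0}$, take for $x$ its center and $|h|=2^{-j_0-m}$, where $m$ is a large fixed integer. Then $\la'\subset\la$, so $L^f_\la\ge c''\mu(\la)$. This proves (2). Since $\hm\le s_2<r$, (1) follows from \eqref{jaffard}.

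\emph{Proof of (3).} The upper bound follows from the definition of the norm. By \eqref{blockest}, the gradient of $\Delta_h^nF$ is $O(|h|^{-1}\mu(x,|h|))$ on $B(x,2K|h|)$. With \eqref{local}, this gives $|\Delta_h^nf|\ge\frac c4\mu(x,|h|)$ on $B(y,\ep|h|)$ for some fixed $\ep\in(0,1)$. Therefore
$$\int_{B(x,2K|h|)}|\Delta_h^nf|^t\ge c_t|h|^d\mu(x,|h|)^t .$$
Let $Q_h$ be the cube of points of $Q$ at distance at least $2K|h|$ from $\partial Q$. Integrating over $x\in Q_h$ gives $\int_Q|\Delta_h^nf|^t\ge c_t'\int_{Q_h}\mu(x,|h|)^t\,dx$. The homothety from $Q$ onto $Q_h$ moves points by $O(|h|)$. So the last integral is comparable to
$$\int_Q\mu(x,|h|)^t\,dx=2^{-jd}\sum_{\la\in\D_j,\ \la\subset Q}\mu(\la)^t,$$
which proves (3).\qed

\section{Scaling functions, and upper bound for the generic spectrum}\label{sec-upper}

From now on $\mu$ is an arbitrary environment. Integer translations are automorphisms of $X$, so it is enough to work on $[0,1]^d$. For a series $g=\sum_{j\ge0}\sum_{\la\in\Lambda_j}c_\la\psi_\la$, put
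$$\|g\|_*=\sum_j\big\|(c_\la/\mu(\la))_{\la\in\Lambda_j}\big\|_{\ell^p}.$$
On such series, each continuous seminorm of $X$ is bounded by a multiple of $\|\cdot\|_*$.

\subsection{Two estimates for wavelet leaders}

\begin{lemma}\label{leaders}
For each $\ep>0$, $N_\ep(f)=\sup_j2^{-j\ep}\|(L^f_\la/\mu(\la))_{\la\in\D_j^0}\|_{\ell^p}$ is a continuous seminorm on $X$. In particular, each $L_\la^f$ depends continuously on $f$.
\end{lemma}

\begin{proof}
We may assume that $\ep<\min(s_1,1)$. There is a continuous seminorm $N$ with $\|(c_\la/\mu(\la))_{\la\in\Lambda_i}\|_{\ell^p}\le2^{i\ep/2}N(f)$ for all $i$. By \eqref{P}, for $\la\in\D_j^0$,
$$\frac{L^f_\la}{\mu(\la)}\le2^{\phi(j)}\sum_{i\ge j}2^{-(i-j)s_1}\max_{\la'\in\Lambda_i,\ \la'\subset3\la}\frac{|c_{\la'}|}{\mu(\la')}.$$
Each $\la'$ lies in at most $3^d$ of the cubes $3\la$. So the $\ell^p$ norm of the left side is at most $C2^{\phi(j)+j\ep/2}N(f)$.
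\end{proof}

The second estimate is a form of the saturation method of \cite{J00,FJ}, also used in \cite{BS,Ri}. For $j\ge1$, put $\ell_j=\lceil2\log_2j\rceil$ and $w_j=j^{-2}2^{-\phi(j)-(s_2+d)\ell_j}$. Note that $w_j=2^{-o(j)}$.

\begin{lemma}\label{sat}
Let $g_\la\ge0$ satisfy $\|(g_\la/\mu(\la))_{\la\in\D_j^0}\|_{\ell^p}\le1$ for all $j$. Consider the property
\begin{equation}\label{Sj}\tag{S$_j$}
L^f_\la>w_jg_\la\quad\text{for all }\la\in\D_j^0\text{ with }g_\la>0 .
\end{equation}
Prevalent $f\in X$ satisfy \eqref{Sj} for all large $j$. If $(I_a)_{a\ge1}$ are finite sets of integers with $\min I_a\to\infty$, then for typical $f\in X$ there are infinitely many $a$ such that \eqref{Sj} holds for all $j\in I_a$.
\end{lemma}

\begin{proof}
Let $(\xi_{\la'})$ be independent random signs, and put
$$G_j=2w_j\sum_{\la\in\D_j^0}g_\la\sum_{\la'\in\D_{j+\ell_j},\ \la'\subset\la}\xi_{\la'}\psi_{\la'}.$$
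By \eqref{P}, $\|G_j\|_*\le2j^{-2}$. Different $G_j$ involve different generations. Fix $f$, a set $I$ of positive integers, and $j\in I$. Each $\la\in\D_j^0$ contains at least $j^2$ cubes $\la'\in\D_{j+\ell_j}$. For each of them, independently, $|c_{\la'}+2w_jg_\la\xi_{\la'}|\ge2w_jg_\la$ with probability at least $1/2$. So $f+\sum_{i\in I}G_i$ fails \eqref{Sj} with probability at most $2^{jd-j^2}$.

The series $\sum_{i\ge1}G_i$ has a compactly supported law, so the first claim follows from the Borel--Cantelli lemma. Taking $I=I_a$ with $a$ large shows that, for each $a_0$, the open set of those $f$ satisfying \eqref{Sj} throughout some $I_a$ with $a\ge a_0$ is dense. This gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{validity}(1)}
The case $t=0$ is trivial. By H\"older's inequality when $0<t<p$, and by the inclusion $\ell^p\subset\ell^t$ when $t\ge p$,
$$\sum_{\la\in\D_j^0}(L_\la^f)^t\le(2^{j\ep}N_\ep(f))^t\times\begin{cases}Z_j(t_p)^{1-t/p}&\text{if }0<t<p,\\ \max_{\D_j^0}\mu^t&\text{if }t\ge p.\end{cases}$$
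Since $\max_{\D_j^0}\mu^s\le Z_j(s)\le2^{jd}\max_{\D_j^0}\mu^s$ for $s>0$, we have $\liminf_j-\frac1j\log_2\max_{\D_j^0}\mu=\tau_\mu'(+\infty)$. Hence $\zeta_f\ge\zp$ on $(0,\infty)$.

For any real $t<p$, the family
\begin{equation}\label{gt}
g_\la=\mu(\la)\Big(\frac{\mu(\la)^{t_p}}{Z_j(t_p)}\Big)^{1/p},\qquad\text{for which}\quad\sum_{\la\in\D_j^0}g_\la^t=Z_j(t_p)^{1-t/p},
\end{equation}
satisfies the hypothesis of Lemma \ref{sat}. For $t\ge p$, take instead $g_\la=\mu(\la)$ on one cube of $\D_j^0$ where $\mu$ is largest, and $g_\la=0$ on the others. For $t>0$, apply the lemma with $I_a=\{j_a\}$, where $(j_a)$ realizes the relevant lower limit. Generic $f$ then satisfy $\zeta_f(t)\le\zp(t)$ for all rational $t>0$. Both functions are concave, so they agree on $(0,\infty)$.\qed

\subsection{The upper bound in Theorem \ref{main}}

\begin{lemma}\label{legendre}
Suppose that $\mu$ obeys the MF, and let
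$$\Gamma=\{(\alpha+u/p,\,u):\ \alpha_{\min}\le\alpha\le\alpha_{\max},\ 0\le u\le\si_\mu(\alpha)\}.$$
Then $\zp^*(H)=\sup\{u:(H,u)\in\Gamma\}$. So $\zp^*$ has domain $[\alpha_{\min},H^+]$ and $\zp^*(H^+)=\si_\mu(\alpha_p)$. If $p<\infty$, then $\zp^*(\alpha_{\min})=0$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is convex and compact, so the supremum is concave and upper semicontinuous in $H$. Its Legendre transform at $t$ is the minimum of $t\alpha-(1-t/p)u$ over the pairs $(\alpha,u)$ above. This is $t\alpha_{\min}$ if $t\ge p$, and $(1-t/p)\tau_\mu(t_p)$ if $t<p$. The claim follows by duality.
\end{proof}

Apply Lemma \ref{sat} to \eqref{gt} for each rational $t<0$. It shows that
\begin{equation}\label{neg}
\sum_{\la\in\D_j^0}(L^f_\la)^t\le w_j^tZ_j(t_p)^{1-t/p}\le2^{-j(\zp(t)-o(1))}
\end{equation}
for infinitely many $j$ if $f$ is typical, and for all large $j$ if $f$ is prevalent. For these $j$, at most $2^{j(tH'-\zp(t)+o(1))}$ cubes of $\D_j^0$ satisfy $L^f_\la\le2^{-jH'}$. If $\hf(x)>H'$, then $\la_j(x)$ is such a cube for all large $j$.

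For $t>0$ and all large $j$, at most $2^{j(tH'-\zp(t)+o(1))}$ cubes of $\D_j^0$ satisfy $L^f_\la\ge2^{-jH'}$. If $\hf(x)<H'$, then $\la_j(x)$ is such a cube for infinitely many $j$.

Using these coverings and letting $H'\to H$, we obtain for generic $f$
\begin{equation}\label{cover}
\dim\{\hf=H\}\le tH-\zp(t)\qquad\text{for all }H\in[0,\infty]\text{ and all rational }t\neq0,
\end{equation}
the set being empty when the right side is negative. So $\dim\{\hf=H\}\le\zp^*(H)$ for all $H$. Under the MF it follows that $\hf\le H^+\le s_2+d/p<r$ everywhere. By \eqref{jaffard}, generic functions therefore satisfy
\begin{equation}\label{upper}
h_f=\hf\le H^+\ \text{ on }\R^d,\qquad\si_f\le\zp^* .
\end{equation}

\section{Lower bound for the generic spectrum}\label{sec-lower}

The difficulty is to treat uncountably many level sets of $h_f$ at once, knowing only the dimensions of the level sets of $\hm$. We construct measures on the former by gluing together members of a countable family of measures. This replaces the ubiquity theorem of \cite{BS}.

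\subsection{The generic exponent along a measure}
Let $\Sigma$ be the compact space of nested sequences $\omega=(\la_j)_{j\ge0}$ with $\la_j\in\D_j^0$, and let $\pi(\omega)$ be the common point of the $\la_j$. We identify each cube with the corresponding cylinder, which is open and closed, and we write $L_j^f(\omega)=L^f_{\la_j}$. At $x=\pi(\omega)$, the exponents $\hm$ and $\hf$ can be computed along $\omega$. This follows from \eqref{P} and from the inclusions $3\la_{j+1}\subset3\la_j(x)$ and $3\la_{j+1}(x)\subset3\la_j$. So we also regard them as functions on $\Sigma$.

For $u\ge0$, let $\PP(u,C)$ be the set of probability measures $\rho$ on $\Sigma$ with $\rho(\la)\le C2^{-ju}$ for all $j$ and $\la\in\D_j^0$. It is compact and metrizable in the weak topology. Put $\PP(u)=\bigcup_{C\in\N}\PP(u,C)$. We use two classical facts about a Borel set $E\subset[0,1]^d$ \cite{Ma}. If an element of $\PP(u)$ is carried by $\pi^{-1}(E)$, then $\dim E\ge u$. If $\dim E>u$, then such an element exists (Frostman's lemma).

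For a probability measure $\rho$ on $\Sigma$, put
$$\HH_\rho(\omega)=\liminf_{j\to\infty}-\frac1j\log_2\big(\mu(\la_j)\rho(\la_j)^{1/p}\big),$$
with $\HH_\rho=\hm$ if $p=\infty$.

\begin{lemma}\label{fixed}
Let $\rho$ be a probability measure on $\Sigma$.
\begin{enumerate}
\item Every $f\in X$ satisfies $\hf\ge\HH_\rho$ $\rho$-almost everywhere.
\item Suppose that $\HH_\rho\ge H+3\ep$ $\rho$-almost everywhere, with $\ep>0$. Then for each $R$,
$$\lim_{a\to\infty}\ \sup_{N_\ep(f)\le R}\rho\big(\exists j\ge a:\ L_j^f\ge2^{-jH}\big)=0 .$$
\item Generic $f\in X$ satisfy $\hf=\HH_\rho$ $\rho$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_\la=\mu(\la)\rho(\la)^{1/p}$. If $p<\infty$, a cube of $\D_j^0$ with $L_\la^f>2^{2j\ep}g_\la$ satisfies $\rho(\la)<(2^{-2j\ep}L_\la^f/\mu(\la))^p$. So these cubes have total mass at most $(2^{-j\ep}N_\ep(f))^p$. If $p=\infty$, there is no such cube once $2^{j\ep}\ge N_\ep(f)$. Summing over $j$ gives (1) and (2).

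For (3), choose integer intervals $I_a=[a,b_a]$ so long that $\min_{j\in I_a}(-\frac1j\log_2g_{\la_j})\le\HH_\rho+1/a$ outside a set of $\rho$-measure $2^{-a}$. Almost everywhere, this inequality holds for all large $a$. Now apply Lemma \ref{sat}.
\end{proof}

\subsection{A gluing lemma}
Let $d_a(\rho,\rho')$ be the maximum of $|\rho(A)-\rho'(A)|$ over all unions $A$ of cylinders of generation $a$. Let $0<\gamma<\gamma'$, and let $\mathcal K\subset\PP(u,C)$ be a non-empty countable family such that
\begin{equation}\label{K}
\HH_\rho\ge\gamma'\quad\rho\text{-almost everywhere, for each }\rho\in\mathcal K .
\end{equation}
For $\rho\in\mathcal K$ and rational numbers $H\in(\gamma,\gamma')$ and $\eta>0$, let $U(\rho,H,\eta)$ be the set of $f\in X$ for which there are an integer $a>1/\eta$ and $\rho'\in\mathcal K$ such that
\begin{align}
&d_a(\rho,\rho')<\eta,\label{U1}\\
&\rho'\big(\exists j\ge a:\ L_j^f>2^{-jH}\big)>1-\eta,\label{U2}\\
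&\rho'\big(\exists j\ge a:\ L_j^f\ge3\cdot2^{-jH}\big)<\eta.\label{U3}
\end{align}

\begin{lemma}\label{glue}
The countably many sets $U(\rho,H,\eta)$ are open. If $f$ belongs to all of them, then for every real $H\in(\gamma,\gamma')$ the set $\{\hf=H\}$ carries an element of $\PP(u,C)$.
\end{lemma}

\begin{proof}
Condition \eqref{U2} is witnessed by finitely many strict inequalities, so it is open. In \eqref{U3}, the generations $j>b$ contribute arbitrarily little for $b$ large, uniformly near $f$, by \eqref{K} and Lemma \ref{fixed}(2). The event formed by the generations $a\le j\le b$ can only shrink under a small perturbation of $f$. So \eqref{U3} is open too.

Let $H_n\to H$ be rational numbers in $(\gamma,\gamma')$. Take $\rho_0\in\mathcal K$ and $b_0=1$. For $n\ge1$, use the fact that $f\in U(\rho_{n-1},H_n,\eta_n)$ with $\eta_n=\min(2^{-n},1/b_{n-1})$. This gives $a_n>b_{n-1}$ and $\rho_n\in\mathcal K$. Choose $b_n\ge a_n$ such that \eqref{U2} still holds with $j$ restricted to $[a_n,b_n]$.

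By \eqref{U1}, $\rho_n$ converges to some $\rho\in\PP(u,C)$, and $d_{a_{n+1}}(\rho_n,\rho)\le2^{-n}$. The two events
$$\{\forall j\in[a_n,b_n]:\ L_j^f\le2^{-jH_n}\},\qquad\{\exists j\in[a_n,a_{n+1}]:\ L_j^f\ge3\cdot2^{-jH_n}\}$$
are unions of cylinders of generation $a_{n+1}$. So each has $\rho$-measure at most $2^{1-n}$. By the Borel--Cantelli lemma, $\hf=H$ $\rho$-almost everywhere.
\end{proof}

\subsection{The case $p<\infty$}

\begin{proposition}\label{thin}
Suppose that $p<\infty$ and that $\mu$ obeys the MF. Let $0<s<\si_\mu(\alpha)<s'$, $\alpha'>\alpha$ and $0<v<1$ be such that
$$\gamma:=\alpha'+\frac{vs'}p<\gamma':=\alpha+\frac sp .$$
Then generic $f\in X$ satisfy $\dim\{\hf=H\}\ge vs$ for all $H\in(\gamma,\gamma')$.
\end{proposition}

\begin{proof}
Let $\nu\in\PP(s)$ be carried by $\{\hm=\alpha\}$.

\smallskip\noindent\textbf{Step 1: good cubes.}
Call $\la\in\D_j^0$ \emph{good} if $\mu(\la)\ge2^{-j\alpha'}$ and $\nu(\la)\ge2^{-js'}$. We claim that $\nu$-almost every $\omega$ passes through infinitely many good cubes.

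Since $\tau_\mu^*(\alpha)<s'$, there are $t\in\R$ and $0<\ep<\alpha'-\alpha$ with $t\alpha-\tau_\mu(t)+(|t|+2)\ep<s'$. For large $j$, the number of cubes of $\D_j^0$ with $2^{-j(\alpha+\ep)}\le\mu(\la)\le2^{-j(\alpha-\ep)}$ is at most $Z_j(t)2^{j(t\alpha+|t|\ep)}\le2^{j(s'-\ep)}$. Almost every $\omega$ passes through infinitely many such cubes. Those that are not good have total mass at most $2^{-j\ep}$ in generation $j$. The claim follows from the Borel--Cantelli lemma.

\smallskip\noindent\textbf{Step 2: the family $\mathcal K$.}
Attach to each cylinder $\la$ a half-open interval $J_\la\subset[0,1)$ of length $\nu(\la)$, in such a way that the intervals of the children of $\la$ partition $J_\la$. A probability measure $m$ on $[0,1)$ then defines one on $\Sigma$ by $\rho_m(\la)=m(J_\la)$.

Let $D=\{i\ge1:\lfloor iv\rfloor>\lfloor(i-1)v\rfloor\}$, so that $D\cap[1,k]$ has $\lfloor kv\rfloor$ elements. Let $\mathcal M$ be the countable set of measures obtained by conditioning Lebesgue measure on the values of finitely many binary digits whose positions are outside $D$. Put $\mathcal K=\{\rho_m:m\in\mathcal M\}$.

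Each $m\in\mathcal M$ gives mass at most $2^{-\lfloor kv\rfloor}$ to a dyadic interval of length $2^{-k}$. Hence $m(J)\le8|J|^v$ for every interval $J$, and $\mathcal K\subset\PP(vs,C)$ for a single constant $C$. Also, each $\rho_m$ is bounded by a multiple of $\nu$, which gives \eqref{K}. By Lemma \ref{glue}, it remains to show that each set $U=U(\rho,H,\eta)$, with $\rho=\rho_m$, is dense and prevalent.

\smallskip\noindent\textbf{Step 3: a random perturbation.}
Put $\ep=(\gamma'-H)/3$. Given $R>0$ and $0<\delta<1$, we construct a random finite wavelet sum $g$, taking finitely many values, such that
\begin{equation}\label{random}
\|g\|_*\le\delta,\qquad\text{and}\qquad\mathbb P(f+g\in U)\ge1-\delta\ \text{ whenever }N_\ep(f)\le R .
\end{equation}
We choose integers in the following order.
\begin{itemize}
\item By Lemma \ref{fixed}(2), take $a>1/\eta$ such that $\rho(\exists j\ge a:L_j^f\ge2^{-jH})\le\delta\eta/4$ whenever $N_\ep(f)\le R$.
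\item Take $k$ beyond all the digits fixed by $m$, with $2^{ad+1-\lfloor kv\rfloor}<\eta$.
\item Take $a'\ge a$ with $2^{1+(k+2)/p}\sum_{j\ge a'}2^{-j(H-\gamma)}\le\delta$.
\item Take $M$ with $2^{-M}\le\delta\eta/4$. By Step 1, take $b$ such that, outside a set of $\rho$-measure $\delta\eta/4$, every $\omega$ passes through at least $M$ good cubes with generation in $[a',b]$.
\end{itemize}
Put $k'=k+\lceil bs'\rceil$. Draw values $\theta$ uniformly for the digits with positions in $(k,k']\setminus D$. Let $m_\theta\in\mathcal M$ be $m$ conditioned on these values, and let $\rho_\theta=\rho_{m_\theta}$. Then $\mathbb E\rho_\theta=\rho$. The measures $m_\theta$ and $m$ agree on dyadic intervals of length $2^{-k}$, so they differ by at most $2^{1-\lfloor kv\rfloor}$ on any interval. Thus $\rho'=\rho_\theta$ satisfies \eqref{U1}.

For $a'\le j\le b$, let $T_j$ be the set of good cubes of $\D_j^0$ charged by $\rho_\theta$. Put $l=\lceil js'\rceil\le k'$. The measure $m_\theta$ is carried by at most $2^{k+lv}$ dyadic intervals of length $2^{-l}$. Each of them meets at most two of the intervals $J_\la$, $\la\in T_j$, since these are disjoint and have length at least $2^{-l}$. Hence $\#T_j\le2^{k+2+jvs'}$. With independent random signs $\xi_\la$, independent of $\theta$, set
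$$g=\sum_{j=a'}^b\ \sum_{\la\in T_j}2\,\xi_\la2^{-jH}\psi_\la .$$
Since $\mu\ge2^{-j\alpha'}$ on $T_j$, the choice of $a'$ gives $\|g\|_*\le\delta$.

Let $N_\ep(f)\le R$. Given $\theta$, the coefficient of $f+g$ at $\la\in T_j$ has modulus at least $2\cdot2^{-jH}$ with probability at least $1/2$, independently for different $\la$. Also, for $\rho_\theta$-almost every $\omega$, each good cube $\la_j$ of $\omega$ with $a'\le j\le b$ belongs to $T_j$. Therefore
$$\mathbb E\,\rho_\theta\big(\forall j\ge a:\ L_j^{f+g}\le2^{-jH}\big)\le\frac{\delta\eta}4+2^{-M}\le\frac{\delta\eta}2 .$$
On the other hand, $L_j^g\le2\cdot2^{-jH}$ for all $j$, so
$$\mathbb E\,\rho_\theta\big(\exists j\ge a:\ L_j^{f+g}\ge3\cdot2^{-jH}\big)\le\rho\big(\exists j\ge a:\ L_j^f\ge2^{-jH}\big)\le\frac{\delta\eta}4 .$$
By Markov's inequality, \eqref{U2} and \eqref{U3} hold for $f+g$ and $\rho_\theta$ with probability at least $1-\delta$. This proves \eqref{random}.

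\smallskip\noindent\textbf{Step 4: conclusion.}
By \eqref{random}, $U$ is dense. Let $g_1,g_2,\dots$ be independent perturbations given by \eqref{random} with $R=i$ and $\delta=2^{-i}$. Then $G=\sum_ig_i$ has a compactly supported law. For fixed $f$ and large $i$, the function $f+G-g_i$ is independent of $g_i$ and satisfies $N_\ep(f+G-g_i)\le i$. So $\mathbb P(f+G\in U)\ge1-2^{-i}$ for all large $i$, and $U$ is prevalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By \eqref{upper}, only the lower bound is needed. Let $A$ be a countable dense subset of $[\alpha_{\min},\alpha_{\max}]$. Apply Proposition \ref{thin} to all $\alpha\in A$ and all admissible rational $s,s',\alpha',v$. Given $0<u<\si_\mu(\alpha)$, take $v\si_\mu(\alpha)$ slightly smaller than $u$, then $s,s'$ close to $\si_\mu(\alpha)$ and $\alpha'$ close to $\alpha$. This shows that generic $f$ satisfy
\begin{equation}\label{lines}
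\si_f(\alpha+u/p)\ge u\qquad\text{for all }\alpha\in A\text{ and }0<u<\si_\mu(\alpha).
\end{equation}

Let $\alpha_{\min}<H<H^+$. If $\alpha_{\min}=\alpha_{\max}$, then \eqref{lines} says that $\si_f(H)\ge\zp^*(H)$. Otherwise, the set $\Gamma$ of Lemma \ref{legendre} is a convex body. The $u$ for which $(H,u)$ is interior to $\Gamma$ form a non-empty open interval with supremum $\zp^*(H)$. They satisfy $0<u<\si_\mu(H-u/p)$, and $H-u/p\in A$ for a dense set of them. So \eqref{lines} again gives $\si_f(H)\ge\zp^*(H)$.

For $H=\alpha_{\min}$, apply Lemma \ref{fixed}(3) to a Dirac mass at a point where $\hm=\alpha_{\min}$. It shows that $E_f(\alpha_{\min})\neq\emptyset$ for generic $f$, as required.

Finally assume \eqref{E}, and lift the measure given there to a measure $\rho$ on $\Sigma$. For $s<\si_\mu(\alpha_p)$, the set of $\omega$ with $\rho(\la_j)\ge2^{-js}$ infinitely often projects onto a set of dimension at most $s$, so it is $\rho$-null. Hence $\HH_\rho\ge H^+$ almost everywhere. By Lemma \ref{fixed}(1) and \eqref{upper}, generic $f$ satisfy $h_f=H^+$ $\rho$-almost everywhere. Thus $\si_f(H^+)\ge\si_\mu(\alpha_p)$.
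\end{proof}

\subsection{The case $p=\infty$}\label{pinfty}
By Lemma \ref{leaders}, every $f\in X$ satisfies $\hf\ge\hm$ everywhere. By Lemma \ref{sat} with $g_\la=\mu(\la)$, prevalent $f$ satisfy $\hf=\hm$ everywhere. This proves Theorem \ref{main}(1) for prevalence; under the strong formalism, this case is due to Rible \cite{Ri}.

In $B^{\mu,\infty}_\infty$, the set $\{f:\inf_\la|c_\la|/\mu(\la)>0\}$ is open. It is dense, since one can move each $c_\la$ away from $0$ by $\delta\mu(\la)$. Its elements satisfy $c\,\mu(\la)\le L_\la^f\le C2^{\phi(j)}\mu(\la)$ for $\la\in\D_j$. This proves Theorem \ref{validity}(2), and Theorem \ref{main}(1) for this space.

It remains to treat Baire category when $X=\widetilde B^{\mu,\infty}_q$, or $X=B^{\mu,\infty}_q$ with $q<\infty$. In these spaces, the functions with only finitely many non-zero generations are dense. We use a classical argument of Hausdorff and Kuratowski (see \cite{Ke}).

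\begin{lemma}\label{sep}
Let $\mathcal A,\mathcal B$ be subsets of a compact metric space. Then either there is a non-empty closed set $\mathcal Z$ in which $\mathcal Z\cap\mathcal A$ and $\mathcal Z\cap\mathcal B$ are both dense, or $\mathcal A$ is covered by countably many compact sets disjoint from $\mathcal B$.
\end{lemma}

\begin{proof}
Let $O$ be the union of the open sets $V$ such that $V\cap\mathcal A$ has such a cover. By Lindel\"of's property, $O\cap\mathcal A$ has one too. If $\mathcal A\not\subset O$, let $\mathcal Z$ be the closure of $\mathcal A\setminus O$, which is disjoint from $O$. Suppose that an open set $V$ meets $\mathcal Z$ but not $\mathcal Z\cap\mathcal B$. The set $V\cap\mathcal Z$ is $\sigma$-compact, and $V\cap\mathcal A\subset(O\cap\mathcal A)\cup(V\cap\mathcal Z)$. So $V\subset O$, a contradiction.
\end{proof}

\begin{proposition}\label{infty}
Let $X$ be one of the spaces just mentioned, and let $u\ge0$. Typical $f\in X$ have the following property: for every $\alpha$ such that $\{\hm=\alpha\}$ carries an element of $\PP(u)$, so does $\{\hf=\alpha\}$.
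\end{proposition}

Applied to all rational $u\ge0$, this gives $\dim\{\hf=\alpha\}\ge\si_\mu(\alpha)$ for all $\alpha$. With \eqref{upper}, it completes the proof of Theorem \ref{main}(1).

\begin{proof}
Let $\mathcal A_\gamma$ be the set of $\rho\in\PP(u)$ carried by $\{\hm<\gamma\}$, and $\mathcal B_{\gamma'}$ the set of those carried by $\{\hm\ge\gamma'\}$. Call a pair of rational numbers $0<\gamma<\gamma'$ \emph{flexible} if some $\PP(u,C)$ contains a non-empty closed set $\mathcal Z$ in which $\mathcal Z\cap\mathcal A_\gamma$ and $\mathcal Z\cap\mathcal B_{\gamma'}$ are both dense. Call the other pairs \emph{rigid}.

\smallskip\noindent\textbf{Step 1: flexible pairs.}
Let $\mathcal K$ be a countable dense subset of $\mathcal Z\cap\mathcal B_{\gamma'}$. It satisfies \eqref{K}. We show that each $U(\rho,H,\eta)$ is dense.

Let $f$ have finitely many non-zero generations, and let $a>1/\eta$ be larger than all of them. Choose $\rho^-\in\mathcal Z\cap\mathcal A_\gamma$ with $d_a(\rho,\rho^-)<\eta/2$. Put $T_j=\{\la\in\D_j^0:\mu(\la)\ge2^{-j\gamma}\}$. Choose $b\ge a$ such that the cylinders of $T_a,\dots,T_b$ cover a set of $\rho^-$-measure greater than $1-\eta/2$. Then choose $\rho'\in\mathcal K$ with $d_b(\rho^-,\rho')<\eta/2$. Put
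$$g=\sum_{j=a}^b\sum_{\la\in T_j}2\cdot2^{-jH}\psi_\la .$$
The function $f+g$ satisfies \eqref{U1}--\eqref{U3}, the event in \eqref{U3} being empty. Moreover, $\|g\|_*\le2\sum_{j\ge a}2^{-j(H-\gamma)}$, which tends to $0$ as $a\to\infty$. By Lemma \ref{glue}, for typical $f$ and every $\alpha\in(\gamma,\gamma')$, the set $\{\hf=\alpha\}$ carries an element of $\PP(u)$.

\smallskip\noindent\textbf{Step 2: rigid pairs.}
By Lemma \ref{sep}, $\mathcal A_\gamma$ is covered by countably many compact sets $\mathcal C\subset\PP(u)$ disjoint from $\mathcal B_{\gamma'}$. Fix one of them, and fix $a$. Each $\rho\in\mathcal C$ charges a cube $\la$ of some generation $j\ge a$ with $\mu(\la)>2^{-j\gamma'}$. Charging a given cube is an open condition. So by compactness, $j$ can be taken in a finite interval $I_a=[a,b_a]$ that does not depend on $\rho\in\mathcal C$.

Apply Lemma \ref{sat} with $g_\la=\mu(\la)$ for each $\mathcal C$. For typical $f$, every $\rho\in\mathcal A_\gamma$ then charges cubes of arbitrarily large generation $j$ with $L_\la^f>w_j2^{-j\gamma'}$. It follows that
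\begin{equation}\label{rigid}
\hf\le\gamma'\quad\rho\text{-almost everywhere, for every }\rho\in\mathcal A_\gamma .
\end{equation}
Indeed, otherwise $\rho$ would charge a set $\{\forall j\ge J:L_j^f\le2^{-j\gamma''}\}$ with $\gamma''>\gamma'$. Its normalized restriction to this set would belong to $\mathcal A_\gamma$ and contradict the preceding property.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $\Omega$ be the union of the intervals $(\gamma,\gamma')$ over all flexible pairs. This open set does not depend on $f$. Let $\rho\in\PP(u)$ be carried by $\{\hm=\alpha\}$. If $\alpha\in\Omega$, Step 1 applies. If every interval $(\alpha,\alpha+\delta)$ contains a rigid pair, then \eqref{rigid} and the bound $\hf\ge\hm$ give $\hf=\alpha$ $\rho$-almost everywhere. In the remaining case, $\alpha\notin\Omega$ and $(\alpha,\alpha+\delta)\subset\Omega$ for some $\delta>0$. Then $\alpha$ is the left endpoint of a component of $\Omega$. There are only countably many such $\alpha$, and for each of them we fix one measure $\rho$ and apply Lemma \ref{fixed}(3).
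\end{proof}

\subsection{The right endpoint can be missing}\label{example}
Choose disjoint open cubes in $(0,1)^d$, indexed by $N\ge2$. In the $N$th one, place a similar copy $K_N$ of the set of points of $[0,1]^d$ all of whose digits in base $2^N$ are even. Its box dimension is $d_N=d(1-1/N)$. The digits whose rank is a perfect square can be used to define a continuous map from $K_N$ onto $[1,2]$, all of whose fibers have Hausdorff dimension $d_N$.

Let $h$ be the periodic function equal to these maps on the $K_N$ and to $1$ elsewhere. It is a pointwise limit of continuous periodic functions with values in $[1,2]$. Let $\mu$ be given by Proposition \ref{pointwise}. Then $\si_\mu=d$ on $[1,2]$, while $\tau_\mu^*\le d$ and $\tau_\mu^*=-\infty$ outside $[1,2]$. So $\mu$ obeys the MF, and even the strong formalism. For $p<\infty$, we have $H^+=2+d/p$ and $\zp^*(H^+)=d$.

For a compact set $K$, apply Lemma \ref{sat} with $g_\la=\mu(\la)n_j^{-1/p}$ on the $n_j$ cubes of $\D_j^0$ that meet $K$, and $g_\la=0$ on the others. Do this for each $K_N$ and for $K=[0,1]^d$. Generic $f$ then satisfy $h_f\le2+d_N/p$ on $K_N$, and $h_f\le1+d/p$ on the rest of $[0,1]^d$. Hence $E_f(H^+)=\emptyset$ for generic $f$.

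\section{Validity and failure of the multifractal formalism}\label{sec-form}

Parts (1) and (2) of Theorem \ref{validity} were proved in Sections \ref{sec-upper} and \ref{pinfty}.

\subsection{Proof of Theorem \ref{validity}(3)}
For $A\in\N$, let $O_A$ be the open set of $f\in X$ such that $L_\la^f<2^{-Aj}$ for some $j\ge A$ and some $\la\in\D_j^0$. On $\bigcap_AO_A$ we have $\zeta_f(t)=-\infty$ for all $t<0$. So it is enough to show that $O_A$ is dense. This is clear when the functions with finitely many non-zero generations are dense. The only other case is $X=B^{\mu,p}_\infty$ with $p<\infty$.

In that case, fix $f$ and an integer $M>A/s_1$. By averaging over $\D_j^0$, there is for each $j\ge1$ a cube $\la\in\D_j^0$ with
$$\sum_{i=j}^{Mj}\ \sum_{\la'\in\Lambda_i,\ \la'\subset3\la}\Big|\frac{c_{\la'}}{\mu(\la')}\Big|^p\le3^dMj\,2^{-jd}\|f\|_X^p .$$
Deleting these coefficients changes $f$ by an amount that tends to $0$ in $X$ as $j\to\infty$. The resulting function has leader $O(2^{-Mjs_1})$ at $\la$, so it lies in $O_A$ for large $j$.\qed

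Typical functions have no vanishing coefficient, so this result does not depend on the convention chosen for $0^t$.

\subsection{Proof of Theorem \ref{validity}(4)}
For prevalent $f$, \eqref{neg} holds for all large $j$. So $\zeta_f\ge\zp$ at negative rational numbers, and then on $(-\infty,0)$ by concavity. The covering argument leading to \eqref{cover} also gives $\si_f(H)\le tH-\zeta_f(t)$. By Theorem \ref{main} and the continuity of $\zp^*$ on its domain, it follows that $\zeta_f\le\si_f^*=\zp$. Together with part (1), this gives $\zeta_f=\zp$ on $\R$.\qed

\subsection{Proof of Proposition \ref{smooth}}
Each leader is continuous for locally uniform convergence. So for each $a$, the set of $f\in Y$ such that $\max_{\la\in\D_j^0}L^f_\la<2^{-jr}$ for some $j\ge a$ is open. It contains the smooth elements of $Y$, whose leaders on $[0,1]^d$ are $O(2^{-j(r+1)})$. Hence typical $f$ satisfy $\zeta_f(t)\le rt-d$ for all $t<0$. For $H\le r$ and $t<0$, this gives $tH-\zeta_f(t)\ge d=-\zeta_f(0)$. Thus $\zeta_f^*(H)=\inf_{t\ge0}(tH-\zeta_f(t))$ on $[0,r]$, and this is non-decreasing in $H$.\qed

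\begin{thebibliography}{99}

\bibitem{Ba} J. Barral, \emph{Inverse problems in multifractal analysis of measures}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 1457--1510.

\bibitem{BS} J. Barral and S. Seuret, \emph{Besov spaces in multifractal environment and the Frisch--Parisi conjecture}, arXiv:2007.00971 (2020).

\bibitem{BS1} J. Barral and S. Seuret, \emph{The Frisch--Parisi conjecture I: Prescribed multifractal behavior, and a partial solution}, J. Math. Pures Appl. (2023).

\bibitem{BS2} J. Barral and S. Seuret, \emph{The Frisch--Parisi conjecture II: Besov spaces in multifractal environment, and a full solution}, J. Math. Pures Appl. (2023).

\bibitem{BMP} G. Brown, G. Michon and J. Peyri\`ere, \emph{On the multifractal analysis of measures}, J. Stat. Phys. 66 (1992), 775--790.

\bibitem{CN} M. Clausel and S. Nicolay, \emph{Wavelets techniques for pointwise anti-H\"olderian irregularity}, Constr. Approx. 33 (2011), 41--75.

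\bibitem{Co} A. Cohen, \emph{Numerical Analysis of Wavelet Methods}, North-Holland, 2003.

\bibitem{DLM} K. Daoudi, J. L\'evy V\'ehel and Y. Meyer, \emph{Construction of continuous functions with prescribed local regularity}, Constr. Approx. 14 (1998), 349--385.

\bibitem{FJ} A. Fraysse and S. Jaffard, \emph{How smooth is almost every function in a Sobolev space?}, Rev. Mat. Iberoam. 22 (2006), 663--682.

\bibitem{FP} U. Frisch and G. Parisi, \emph{On the singularity structure of fully developed turbulence}, in: Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics, North-Holland, 1985.

\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{J95} S. Jaffard, \emph{Functions with prescribed H\"older exponent}, Appl. Comput. Harmon. Anal. 2 (1995), 400--401.

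\bibitem{J00} S. Jaffard, \emph{On the Frisch--Parisi conjecture}, J. Math. Pures Appl. 79 (2000), 525--552.

\bibitem{J04} S. Jaffard, \emph{Wavelet techniques in multifractal analysis}, Proc. Sympos. Pure Math. 72, Part 2 (2004), 91--151.

\bibitem{Ke} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Pe} Y. Pesin, \emph{Dimension Theory in Dynamical Systems}, University of Chicago Press, 1997.

\bibitem{Ri} Q. Rible, \emph{Prevalent smoothness in inhomogeneous Besov spaces}, arXiv:2512.13160.

\bibitem{RS} Q. Rible and S. Seuret, \emph{Traces of functions in Besov spaces in Gibbs environment}, arXiv:2603.25172.

\end{thebibliography}

\end{document}
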